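# Convexity of the Symbol Error Rate for Arbitrary Constellations: A Proof by Scaling

Claude

*Autonomous unpublished manuscript*

*Abstract* – The use of convex optimization in communication system design relies on a theorem of Loyka, Kostina and Gagnon: in the AWGN channel, the symbol error rate (SER) of the maximum likelihood detector has a positive second derivative in the SNR for every one- and two-dimensional constellation. This theorem is proved here in a few lines, by writing a chord slope of the SER as an integral of a monotone function over a fixed set. No spherical coordinates, chi-square distribution, boundary parameterization or case analysis are needed, and the noise density is never differentiated. The same identity gives the best known convexity/concavity thresholds in higher dimensions, in SNR, amplitude and noise power. It also applies to non-Gaussian noise.

## I. INTRODUCTION

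Convexity makes an optimization problem tractable, since every local optimum is then a global one [1]. In digital communications, the objective is often the symbol error rate (SER), which has no closed form for most constellations. Its convexity therefore has to be deduced from the geometry of the decision regions.

Binary detection was treated by Azizoglu [2]. The general result is due to Loyka, Kostina and Gagnon [3, Theorems 1, 2]: the SER of the maximum likelihood (ML) detector is convex in the SNR $\gamma$ in dimensions $n\le 2$, while for $n>2$ it is convex at high and concave at low SNR. Their proof differentiates the Gaussian density twice and factors the result. It then considers three SNR regimes, the last of which requires cutting the decision region by cones.

The simplest earlier approach known to us is the radial one, by which the same authors sharpened the thresholds and covered non-Gaussian noise [4]. For Gaussian noise, it amounts to writing the probability of correct decision as

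$$\mathrm E_{\boldsymbol\theta}\big[F_n\big(\gamma R^2(\boldsymbol\theta)\big)\big] \tag{1}$$

where $F_n$ is the chi-square distribution function and $R(\boldsymbol\theta)\le\infty$ is the distance to the decision boundary in direction $\boldsymbol\theta$. For $n=2$, this is Craig's representation [5]. One transforms the noise to spherical coordinates, parameterizes the boundary, and finds where the noise power density decreases. The second derivative is then an angular integral with the possibly unbounded weight $R^4$. Rajan and Tepedelenlioglu [6] combined Craig's method with a decomposition into simplicial cones to obtain complete monotonicity for $n\le2$.

The present paper shows that these steps can be dropped. Multiplying the SNR by $q>1$ has the same effect as enlarging the decision region by the factor $\sqrt q$. The resulting decrease of the SER is the probability of the added shell, and *this shell does not depend on the SNR*. Dividing by the SNR increment $(q-1)\gamma$ turns the Gaussian density into a constant multiple of $\gamma^{n/2-1}e^{-\gamma|\mathbf x|^2/2}$, which decreases in $\gamma$ when $n\le 2$. Convexity follows.

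The equivalence between raising the SNR and enlarging the region is standard. Comparing the increments of a function over proportional intervals is also an old idea: Kneser [7] and Stachó [8] used it for the volume of parallel sets (see also [9]). We are not aware of its earlier use for error rates. The contribution here is the proof, while the convexity properties and their thresholds belong to [3], [4]. No result of [2]–[9] is assumed.

Section II fixes the model. Section III states the results for Gaussian noise, and shows that the count of inflection points in [3] needs a qualification for unbounded regions. Section IV treats other noise densities. The two main proofs are in Appendix A.

## II. SYSTEM MODEL

One of $M\ge2$ distinct points $\mathbf s_1,\dots,\mathbf s_M\in\mathbf R^n$ is transmitted, and the receiver observes

$$\mathbf r=\mathbf s+\boldsymbol\xi \tag{2}$$

where $\boldsymbol\xi\sim\mathcal N(\mathbf 0,\sigma_0^2\mathbf I)$. In terms of the SNR $\gamma=1/\sigma_0^2$, the noise density is

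$$p_\xi(\mathbf x)=\Big(\frac{\gamma}{2\pi}\Big)^{n/2}e^{-\gamma|\mathbf x|^2/2} \tag{3}$$

The ML detector selects the point nearest to $\mathbf r$; ties have probability zero. With the origin placed at $\mathbf s_i$, the decision region of this point is

$$\Omega_i=\Big\{\mathbf x:\ (\mathbf s_j-\mathbf s_i)^T\mathbf x\le\tfrac12|\mathbf s_j-\mathbf s_i|^2\ \ \forall j\ne i\Big\} \tag{4}$$

The conditional and average probabilities of correct decision and of error are

$$P_{ci}=\Pr[\boldsymbol\xi\in\Omega_i]=1-P_{ei},\qquad P_e=\sum_{i=1}^M P_{ei}\Pr[\mathbf s=\mathbf s_i]=1-P_c \tag{5}$$

where the priors are arbitrary but fixed. Primes denote derivatives in $\gamma$. These exist, and $P_{ci}$ is analytic for $\gamma>0$, because $\int_{\Omega_i}e^{-\gamma|\mathbf x|^2/2}d\mathbf x$ converges locally uniformly for $\operatorname{Re}\gamma>0$.

Let $d_{\min,i}=\frac12\min_{j\ne i}|\mathbf s_j-\mathbf s_i|>0$ and $d_{\max,i}=\sup_{\mathbf x\in\Omega_i}|\mathbf x|\le\infty$. By (4), $\Omega_i$ is convex, contains the ball $|\mathbf x|\le d_{\min,i}$, and misses a half-space. Hence

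$$\Omega_i\subset t\,\Omega_i\quad\text{for } t\ge1 \tag{6}$$

$$d_{\min,i}\le|\mathbf x|\le t\,d_{\max,i}\quad\text{for }\mathbf x\in t\,\Omega_i\setminus\Omega_i \tag{7}$$

$$P_{ci}(\gamma)<1\quad\text{for all }\gamma,\qquad \lim_{\gamma\to\infty}P_{ci}(\gamma)=1 \tag{8}$$

Nothing else about $\Omega_i$ is used, so the proofs also cover star-shaped regions with these properties (the center-convex regions of [4]).

## III. CONVEXITY OF THE SER IN SNR, AMPLITUDE AND NOISE POWER

### A. Convexity in the SNR

We begin with the main theorem of [3], including its strict inequality.

**Theorem 1:** For every constellation of dimensionality $n\le2$ and every $\gamma>0$,

$$P_e''(\gamma)>0,\qquad P_c''(\gamma)<0 \tag{9}$$

The same holds for each $P_{ei}$ and $P_{ci}$.

**Proof:** see Appendix A.

When $n>2$, the function $\gamma^{n/2-1}e^{-\gamma|\mathbf x|^2/2}$ rises until $\gamma|\mathbf x|^2=n-2$ and falls afterwards, which explains the thresholds below. An inflection point is understood as a point where the second derivative changes sign.

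**Theorem 2:** For every constellation of dimensionality $n>2$, the following holds.

2.1. $P_{ei}''\ge0$ at high SNR,

$$\gamma\ge(n-2)/d_{\min,i}^2 \tag{10}$$

and $P_{ei}''>0$ when (10) is strict.

2.2. $P_{ei}''\le0$ at low SNR,

$$\gamma\le(n-2)/d_{\max,i}^2 \tag{11}$$

and $P_{ei}''<0$ when (11) is strict. This range is empty if $\Omega_i$ is unbounded.

2.3. All inflection points lie in the interval

$$(n-2)/d_{\max,i}^2\le\gamma\le(n-2)/d_{\min,i}^2 \tag{12}$$

Their number is finite and odd if $\Omega_i$ is bounded. In general, it is finite and odd if and only if $P_{ei}$ is concave on some interval $(0,\gamma_0)$.

**Proof:** see Appendix A.

These thresholds are those of [4]. Since $n-\sqrt{2n}<n-2<n+\sqrt{2n}$ for $n>2$, the ranges (10) and (11) contain those of [3, Theorem 2].

In [3], the odd count is stated without a condition, although the argument there uses a non-empty low-SNR range. The condition in 2.3 cannot be omitted, as the cube constellation shows (its convexity is also noted in [6]).

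*Example:* For the eight points $(\pm1,\pm1,\pm1)/\sqrt3$, one has $P_{ci}=\Phi(u)^3$ with $u=\sqrt{\gamma/3}$, where $\Phi$ and $\varphi$ are the standard normal distribution function and density. Thus $P_{ci}'=\Phi(u)^2\varphi(u)/(2u)$, and

$$\frac{d}{du}\ln P_{ci}'=\frac{2\varphi(u)}{\Phi(u)}-u-\frac1u\le\frac{4}{\sqrt{2\pi}}-2<0$$

There is no inflection point, although $n=3$.

**Corollary 2.1:** Statements 2.1 and 2.2 hold for $P_e$, with $d_{\min}=\min_i d_{\min,i}$ and $d_{\max}=\max_i d_{\max,i}$ in place of $d_{\min,i}$ and $d_{\max,i}$.

**Proof:** in each of the two ranges, all $P_{ei}''$ have the same sign; apply (5). *Q.E.D.*

### B. Convexity in Amplitude and Noise Power

The proof of Theorem 2 shows that, for every $n\ge1$, $P_{ci}'>0$ and

$$n-2-\gamma d_{\max,i}^2\ \le\ \frac{2\gamma P_{ci}''}{P_{ci}'}\ \le\ n-2-\gamma d_{\min,i}^2 \tag{13}$$

The other variables considered in [3], [4] therefore need only the chain rule.

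**Corollary 2.2:** Let $\gamma=t^k$, where $t>0$ and $k\ne0$. For every $n$, $P_{ei}$ is convex in $t$ where $\gamma d_{\min,i}^2\ge n-2/k$, and concave in $t$ where $\gamma d_{\max,i}^2\le n-2/k$.

**Proof:** apply (13) to

$$t^2\frac{d^2P_{ci}}{dt^2}=\frac{k^2\gamma P_{ci}'}{2}\left(\frac{2\gamma P_{ci}''}{P_{ci}'}+2-\frac2k\right)$$

*Q.E.D.*

For the signal amplitude ($k=2$), the constant $n-2/k$ equals $n-1$, so the SER is always convex in amplitude when $n=1$. For the noise power ($k=-1$), it equals $n+2$.

## IV. CONVEXITY UNDER NON-GAUSSIAN NOISE

The simplification does not depend on the noise being Gaussian. The next result recovers the convexity under unimodal noise in [4], and its proof takes no derivative of any function.

**Theorem 3:** Let $\boldsymbol\xi=\mathbf z/\sqrt\gamma$, where $\mathbf z$ has density $f$. Suppose there is $r_0\ge0$ such that $r^{n-2}f(r\mathbf u)$ is non-increasing in $r>r_0$ for every unit vector $\mathbf u$. Then $P_{ei}$ of the minimum distance detector is convex for $\gamma>r_0^2/d_{\min,i}^2$.

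**Proof:** the noise density is now $\gamma^{n/2}f(\sqrt\gamma\,\mathbf x)$. Exactly as in (A1) below, for $q>1$,

$$\frac{P_{ci}(q\gamma)-P_{ci}(\gamma)}{q\gamma-\gamma}=\frac1{q-1}\int_{\sqrt q\,\Omega_i\setminus\Omega_i}\gamma^{n/2-1}f(\sqrt\gamma\,\mathbf x)\,d\mathbf x \tag{14}$$

The integrand equals $|\mathbf x|^{2-n}r^{n-2}f(r\mathbf u)$, where $r=\sqrt\gamma|\mathbf x|$ and $\mathbf u=\mathbf x/|\mathbf x|$. In the stated range, $r>r_0$ by (7), so (14) is non-increasing in $\gamma$.

Take $a<b$ in this range and $q=(b/a)^{1/m}$. The polygon interpolating $P_{ci}$ at $a,qa,\dots,q^ma$ has non-increasing slopes and is thus concave. Since dilation is continuous in $L_1$, $P_{ci}$ is continuous, and these polygons converge to it on $[a,b]$ as $m\to\infty$. Hence $P_{ci}$ is concave. *Q.E.D.*

In particular, for $n\le2$ the SER is convex at every SNR whenever the noise density is non-increasing along rays from the origin. The density may be asymmetric or discontinuous.

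## V. CONCLUSIONS

Convexity of the SER in one and two dimensions follows from a comparison of two scaling laws. The normalizing factor of the noise density grows as $\gamma^{n/2}$, while the length of the SNR interval $[\gamma,q\gamma]$ grows as $\gamma$. Their ratio $\gamma^{n/2-1}$ accounts both for the special role of $n\le2$ and for the constant $n-2$ in higher dimensions. The boundary of the decision region never has to be described.

## VII. APPENDIX A: PROOFS

Fix $i$ and write $P=P_{ci}$, $\Omega=\Omega_i$, $d=d_{\min,i}$, $D=d_{\max,i}$.

**Proof of Theorem 1:** Let $q>1$. If $\boldsymbol\xi$ is the noise at SNR $\gamma$, then $\boldsymbol\xi/\sqrt q$ is distributed as the noise at SNR $q\gamma$, so $P(q\gamma)=\Pr[\boldsymbol\xi\in\sqrt q\,\Omega]$. By (6) and (3), for any $n$,

$$\frac{P(q\gamma)-P(\gamma)}{q\gamma-\gamma}=\frac{(2\pi)^{-n/2}}{q-1}\int_{\sqrt q\,\Omega\setminus\Omega}\gamma^{n/2-1}e^{-\gamma|\mathbf x|^2/2}\,d\mathbf x \tag{A1}$$

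For $n\le2$, the integrand is non-increasing in $\gamma$. It remains so after multiplication by $e^{\gamma d^2/2}$, because $|\mathbf x|\ge d$ by (7). As $q\downarrow1$, the left side tends to $P'(\gamma)$, and pointwise limits preserve monotonicity. Thus $g(\gamma)=e^{\gamma d^2/2}P'(\gamma)$ is non-negative and non-increasing.

If $g$ had a zero, $P$ would be constant from that point on, contrary to (8). Hence $P'>0$, and $g'\le0$ gives

$$P''\le-\tfrac12d^2P'<0 \tag{A2}$$

Averaging over $i$ yields (9). *Q.E.D.*

**Proof of Theorem 2:** For any $n\ge1$, let $w_r(\gamma)=\gamma^{1-n/2}e^{\gamma r^2/2}$. Multiplying (A1) by $w_r$ turns its integrand into $e^{\gamma(r^2-|\mathbf x|^2)/2}$. By (7), this is non-increasing in $\gamma$ for $r=d$ and, if $D<\infty$, non-decreasing for $r=\sqrt q\,D$. Letting $q\downarrow1$, we find that $w_dP'$ is non-negative and non-increasing, and that $w_DP'$ is non-decreasing.

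As before, the first property and (8) imply $P'>0$. Since

$$(w_rP')'=\frac{w_r}{2\gamma}\Big[2\gamma P''-(n-2-\gamma r^2)P'\Big] \tag{A3}$$

the two properties are the two inequalities in (13); the lower one is trivial if $D=\infty$. Statements 2.1 and 2.2 follow, with their strict versions, and so does (12).

It remains to count the inflection points. The function $P_{ei}''$ is analytic and is positive at high SNR, so it has finitely many zeros in every compact subinterval of $(0,\infty)$. If $P_{ei}$ is concave on $(0,\gamma_0)$, choose $\gamma_1<\gamma_0$ with $P_{ei}''(\gamma_1)<0$, and choose $\gamma_2>(n-2)/d^2$. All sign changes lie in $[\gamma_1,\gamma_2]$, and the signs at the two ends are opposite, so their number is finite and odd. By 2.2, this applies whenever $D<\infty$. Conversely, if the number of sign changes is finite and odd, then $P_{ei}''\le0$ below the first of them. *Q.E.D.*
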